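# Cauchy Type Integrals of Algebraic Functions: a short proof of the monodromy criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pakovich, Roytvarf and Yomdin proved that a Cauchy type integral of a piecewise algebraic function is algebraic exactly when its combinatorial monodromy is finite, and rational exactly when this monodromy is trivial. They also characterized its vanishing near infinity. We give a short, self-contained proof of these criteria in their original generality. It needs no expansion or pointwise estimate of the integral at its singular points: we average the branches of the integral, and Fubini's theorem shows that the average is rational. The same argument gives a formula for the integral when it is algebraic, and reduces algebraicity to a finite linear system.

## 1. Introduction

Let $\gamma\subset\mathbb C$ be an oriented piecewise smooth curve, possibly non-closed and self-intersecting. Let $g$ be a bounded function on $\gamma$ which is given on each of finitely many arcs by a branch of an algebraic function. Our subject is the integral

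$$I(t)=\frac1{2\pi i}\int_\gamma\frac{g(z)\,dz}{z-t}.\tag{1.1}$$

It is holomorphic in each component of the complement of $\gamma$. The problem is to decide when it is algebraic, rational, or zero there.

The answer was found by Pakovich, Roytvarf and Yomdin [9]. Each time a loop crosses $\gamma$, it picks up a branch of $g$ with a sign. The resulting sums of branches form the *combinatorial monodromy*, which governs the analytic continuation of $I$. The main theorem of [9] has three parts:

- $I$ is algebraic if and only if the combinatorial monodromy is finite.
- $I$ is rational if and only if the combinatorial monodromy is trivial.
- $I$ vanishes near infinity if and only if, in addition, certain sums of branches have no poles.

The difficulty is sufficiency. A function with finitely many branches need not be algebraic, so one must exclude essential singularities, in particular where $\gamma$ ends or where $g$ jumps or ramifies. In [9] this is done by computing $I$ at these points from the Puiseux series of $g$, using a ramified substitution, partial fractions, and a careful tracking of logarithms. The result is then applied to the symmetric functions of the branches of $I$.

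We replace this with two observations. First, only the *mean* $R$ of the branches is needed, because $I-R$ is already a linear combination of branches of $g$. Second, since the mean is linear in $I$, its Laurent coefficients are controlled by *integrals* of $I$ over small circles. These are found by changing the order of integration. The behaviour of $g$ at a singular point and the position of the arcs meeting there play no role.

### 1.1. Motivations and earlier work

The coefficients of $I$ at infinity are, up to a constant factor, the moments $\int_\gamma z^kg(z)\,dz$. For suitable $\gamma$ and $g$, their vanishing is the first order center condition for the Abel equation; see [9]. The algebraicity criterion has recently been applied to Cauchy transforms of plane domains [5].

Pakovich [7, Section 2.1] sketches a shorter proof of the rationality criterion, which quotes the behaviour of Cauchy type integrals at end points from [6]. For moments on a Riemann surface, rationality and vanishing are studied in [4, 7, 8] by moving the contour onto the preimage of a star. For an interval, one can also study $I$ through an inhomogeneous differential equation; see [1].

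Closest to our argument is the work of Hägg and Shapiro [5]. For a Jordan curve with a closed lift to the Riemann surface of $g$, and under an irreducibility assumption, they average the sums of branches and deduce that finite combinatorial monodromy forces the lift to bound. When the lift bounds, residues express $I$ as a rational function plus a combination of branches (see [8] for genus zero). Formula (4.2) below gives an expression of this kind whenever $I$ is algebraic, for arbitrary $\gamma$ and $g$.

The notions in Section 2, the criteria, and the continuation formula (4.1) with its proof come from [9]. Our tools are classical. The averaging is the usual proof that the first cohomology of a finite group vanishes in characteristic zero. Integration over almost every contour is a standard device for Cauchy transforms of measures [3]. Subtracting a function with the same jump, as in Section 5, is a method of [2, 6]. What we add is the combination of the first two tools, which removes the local analysis from the proof of the criteria.

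### 1.2. Organization of the paper

**Section 2** fixes the notation.

**Section 3** contains the two lemmas on which everything rests.

**Section 4** proves the continuation formula and the three criteria. These are the first part of Theorem 4.4, Theorems 4.5 and 4.7, and Proposition 4.12 of [9].

**Section 5** is not needed for the criteria. It shows that the same two lemmas also give the description of the singularities, namely Theorem 3.4 and the rest of Theorem 4.4 of [9].

## 2. The curve $\gamma$ and sums of branches

We cut $\gamma$ into finitely many oriented simple smooth arcs which meet only at their ends. On the interior of each arc, $g$ is the restriction of a holomorphic branch of an algebraic function. Different arcs may carry different algebraic functions. A *branch of $g$* is any germ obtained from one of these by analytic continuation.

Let $Z\subset\mathbb C$ be the finite set formed by the ends of the arcs and the singular points of all branches of $g$, and put $U=\mathbb C\setminus Z$. After subdividing the arcs, we may assume that $Z\cap\gamma$ consists of their ends.

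The complement of $\gamma$ in the Riemann sphere has finitely many components $D_j$. We take $\infty\in D_0$, and note that $I(\infty)=0$. The germ of $I$ at $d\notin\gamma$ is denoted by $I_d$, and analytic continuation along a path $S$ by $S^*$.

A path in $U$ is *admissible* if its ends lie off $\gamma$ and it meets $\gamma$ in finitely many transversal crossings. Every path in $U$ with ends off $\gamma$ is homotopic in $U$, with fixed ends, to an admissible one. The *sum of branches* along an admissible path $S$ is the germ

$$g(S)=\sum_\nu \pm\, S_\nu^*\,g^{(\nu)}\tag{2.1}$$

at the end of $S$. Here $g^{(\nu)}$ is the germ of $g$ carried by $\gamma$ at the $\nu$-th crossing, and $S_\nu$ is the part of $S$ after that crossing. The sign is $+$ when $S$ passes from the right of $\gamma$ to its left.

Fix $c\in U\setminus\gamma$ and put

$$A=\{g(S): S\text{ is an admissible loop at }c\}.$$

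This set contains $0$. The combinatorial monodromy at $c$ is *finite* if $A$ is finite, and *trivial* if $A=\{0\}$.

We use one elementary estimate. If $p_0(t)y^n+\dots+p_n(t)=0$, where the $p_k$ are polynomials and $p_0(t)\ne0$, then

$$|y|\le 1+\max_k|p_k(t)/p_0(t)|.\tag{2.2}$$

Thus an algebraic function is $O(|t-s|^{-N})$ at any $s\in\mathbb C$, and $O(|t|^N)$ at infinity, for some $N$.

## 3. Local properties of $I(t)$

The first lemma is the classical jump formula.

**Lemma 3.1.** *Each point of $\gamma\cap U$ is the center of a disc $B\subset U$, cut by $\gamma$ into a left part $B_+$ and a right part $B_-$, such that*

$$I=\varphi\ \text{ in }B_-,\qquad I=\varphi+g\ \text{ in }B_+,$$

*with $\varphi$ and $g$ holomorphic in $B$.*

PROOF. Take $B$ so small that $\gamma\cap B$ is a single arc and $g$ extends holomorphically to a neighborhood of $\overline B$. Define $\varphi$ by (1.1), with $\gamma\cap B$ replaced by the arc of $\partial B$ that has the same initial and terminal points and borders $B_+$. Then $\varphi$ is holomorphic in $B$, and $I-\varphi$ is the Cauchy integral of $g$ over $\partial B_+$. This integral equals $g$ in $B_+$ and $0$ in $B_-$. ∎

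The second lemma takes the place of the local expansion of $I$.

**Lemma 3.2.** *Let $f$ be holomorphic in a punctured neighborhood of $s\in\mathbb C$. Suppose that for some real $N\ge0$*

$$f(t)-I(t)=O(|t-s|^{-N})\qquad(t\to s,\ t\notin\gamma).$$

*Then $f$ has at most a pole at $s$. If $N<1$, the singularity is removable.*

PROOF. Take $s=0$, and let $C_r$ be the circle $|t|=r$. The area integral of $1/|z-t|$ over $|t|<1$ is bounded uniformly in $z$. Hence $g(z)/(z-t)$ is absolutely integrable on $\gamma\times\{|t|<1\}$, and therefore on $\gamma\times C_r$ for almost every $r<1$. We also discard the countably many $r$ for which $\gamma\cap C_r$ has positive length.

For the remaining $r$ and each integer $k\ge0$, Fubini's theorem and Cauchy's formula give

$$\int_{C_r}t^kI(t)\,dt=-\int_{\gamma\cap\{|z|<r\}}z^kg(z)\,dz.$$

This tends to $0$ with $r$. If $k+1>N$, so does $\int_{C_r}t^k(f-I)\,dt=O(r^{k+1-N})$. Since $\int_{C_r}t^kf\,dt$ is independent of small $r$, it is zero. Thus the coefficient of $t^{-k-1}$ in the Laurent series of $f$ vanishes whenever $k+1>N$. ∎

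## 4. Global properties of $I(t)$: continuation and the three criteria

**Theorem 4.1.** *The germ $I_c$ can be continued along every path in $U$ starting at $c$. For an admissible path $S$ from $c$ to $d$,*

$$S^*I_c=I_d-g(S).\tag{4.1}$$

*In particular, the continuations of $I_c$ along loops in $U$ are exactly the germs $I_c-a$, $a\in A$.*

PROOF. Let $t$ move along $S$, and let $S_t$ be the part already traversed. Between crossings, $I_t$ and $g(S_t)$ both vary by analytic continuation. At a crossing they jump by the same germ $\pm g$, by Lemma 3.1 and (2.1). So $I_t-g(S_t)$ is an analytic continuation of $I_c$, which proves (4.1).

Each point of $U$ is the center of a disc $B\subset U$ which either misses $\gamma$ or is as in Lemma 3.1. Every germ (4.1) with $d\in B\setminus\gamma$ extends holomorphically to $B$. Prolonging $S$ inside $B$ shows that the germs of this extension off $\gamma$ again have the form (4.1). Thus $I_c$ continues along any chain of such discs, and hence along any path in $U$. The last assertion follows from the monodromy theorem. ∎

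We come to the main theorem.

**Theorem 4.2.** *The germ $I_c$ is algebraic if and only if the combinatorial monodromy at $c$ is finite. In that case $I$ is algebraic in every $D_j$, and*

$$I_c=R+\frac1{|A|}\sum_{a\in A}a\tag{4.2}$$

*with $R$ a rational function. The germ $I_c$ is rational if and only if the combinatorial monodromy at $c$ is trivial.*

PROOF. An algebraic germ has finitely many continuations along loops, and a rational germ has only one. So both conditions are necessary, by Theorem 4.1.

Suppose $A$ is finite, and let $h$ be the mean of its elements. It is a linear combination of branches of $g$. Every loop permutes the germs $I_c-a$, and so fixes their mean $I_c-h$. This germ therefore extends to a single-valued holomorphic function $R$ on $U$.

If $S$ is an admissible path from $c$ to $d$, then (4.1) gives

$$I-R=g(S)+S^*h\qquad\text{near }d.\tag{4.3}$$

Hence $I-R$ is algebraic on each of the finitely many connected sets $D_j\cap U$. By (2.2), it has at most power growth at the points of $Z$ and at infinity.

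By Lemma 3.2, $R$ has at most poles at the points of $Z$. It also has at most a pole at infinity, where $I$ is bounded. So $R$ is rational, and $I$ is algebraic in every $D_j$. If $A=\{0\}$, then $h=0$ and $I_c=R$. ∎

When the combinatorial monodromy is trivial, (4.3) shows that the sums $g(S)$ along paths from $c$ into $D_j$ are the germs of one function $F_j=I-R$ on $D_j\cap U$. In the component containing $c$ this function is zero. We call $F_j$ *regular* if it extends holomorphically to $D_j$, including infinity when $j=0$.

For the last criterion we use the standing convention of [9] that $g$ has no poles on $\gamma$, meaning that all its branches are bounded near $\gamma$. The final remark of Section 5 treats the case where this fails.

**Theorem 4.3.** *Let $g$ have no poles on $\gamma$. Then $I_c$ is constant if and only if the combinatorial monodromy at $c$ is trivial and all $F_j$ are regular. For $c\in D_0$, these conditions are equivalent to $I\equiv0$ near infinity.*

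PROOF. By Theorem 4.2 we may assume that the monodromy is trivial and $I_c=R$ is rational.

Throughout $D_j\cap U$, the function $F_j$ is a signed sum of a fixed number of branches of $g$. So $I-R$ is bounded near $\gamma$, and Lemma 3.2 with $N=0$ shows that $R$ has no poles on $\gamma$.

Therefore $R$ is constant if and only if it has no poles in any $D_j$. Since $I$ is holomorphic in $D_j$, this says exactly that every $F_j=I-R$ is regular. The last assertion follows from $I(\infty)=0$. ∎

The proof of Theorem 4.2 also makes the finiteness of $A$ easy to test. Let $V$ be the finite-dimensional space spanned by the branches of $g$ at $c$. Let $S_1,\dots,S_q$ be admissible loops generating $\pi_1(U,c)$.

**Corollary 4.4.** *The germ $I_c$ is algebraic if and only if the linear system*

$$h-S_k^*h=g(S_k),\qquad k=1,\dots,q,\tag{4.4}$$

*has a solution $h\in V$. It is rational if and only if $h=0$ is a solution.*

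PROOF. By (4.1), the system says that $I_c-h$ is fixed by the generators, and hence by all loops. If $A$ is finite, its mean is therefore a solution. Conversely, a solution satisfies $g(S)=h-S^*h$ for every admissible loop $S$. Then $A$ is finite because $h$ is algebraic, and $A=\{0\}$ if $h=0$. Now apply Theorem 4.2. ∎

**Example 1** (Example 5 of [9]). Let $\gamma=[-1,1]$ and $g=(1-z^2)^{1/r}$, with $r\ge2$ an integer. Take $c$ just below $0$, let $a$ be the germ of $g$ at $c$, and put $\epsilon=e^{2\pi i/r}$. The counterclockwise loops around $-1$ and $1$ both act on $V=\mathbb Ca$ as multiplication by $\epsilon$. The first crosses $\gamma$ upward at its start, and the second crosses downward at its end. So (4.4) reads

$$(1-\epsilon)h=\epsilon a,\qquad(1-\epsilon)h=-a.$$

Hence $I$ is algebraic exactly when $r=2$.

## 5. Singularities of $I(t)$

Fix $s\in Z$ and a small disc $B$ centered at $s$. Let $\sigma$ denote continuation once counterclockwise around $s$. Reversing an arc and changing the sign of $g$ on it does not change $I$, so we may assume that all arcs containing $s$ start there.

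Let $\alpha$ be such an arc, and let $I^\alpha$ be its contribution to (1.1). In the slit disc $B\setminus\alpha$, let $g_0$ be the branch equal to $g$ on the left bank of $\alpha$. Put $g_k=\sigma^kg_0$, and choose $n\ge1$ with $g_n=g_0$. Since $g$ is bounded on $\alpha$, its Puiseux series has no negative powers, so all $g_k$ are bounded. Their mean

$$\rho_\alpha=\frac1n\sum_{k=0}^{n-1}g_k$$

is fixed by $\sigma$, and is therefore holomorphic in $B$.

**Theorem 5.1.** *For any branch of $\log(t-s)$ in $B\setminus\alpha$ there is a function $H$, holomorphic in $B$, such that*

$$I^\alpha(t)=H(t)-\frac1n\sum_{k=0}^{n-1}k\,g_k(t)-\frac{\rho_\alpha(t)}{2\pi i}\log(t-s).\tag{5.1}$$

PROOF. Let $\Phi$ be the right side of (5.1) without $H$. Since $\sum_{k=0}^{n-1}k(g_k-g_{k+1})=n(\rho_\alpha-g_0)$, we have

$$\Phi-\sigma\Phi=-(\rho_\alpha-g_0)+\rho_\alpha=g_0.$$

A counterclockwise turn in $B\setminus\alpha$ leads from the left bank to the right bank. So $\Phi$ has jump $g$ across $\alpha$, as does $I^\alpha$ by Lemma 3.1. Hence $H=I^\alpha-\Phi$ is holomorphic in $B\setminus\{s\}$.

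Because $\alpha$ is smooth, $\arg(t-s)$ is bounded in $B\setminus\alpha$, and so $\Phi=O(|t-s|^{-1/2})$. Lemma 3.2, applied to $I^\alpha$, removes the singularity of $H$. ∎

This is formula (3.5) of [9]. The additional sums written there are symmetric in the $n$-th roots of $t-s$. They are therefore holomorphic, and can be absorbed in $H$.

Put $\lambda_s=\sum_\alpha\rho_\alpha$, summed over the arcs starting at $s$. In particular, $\lambda_s=0$ for $s\notin\gamma$.

**Corollary 5.2.** *Over $B\setminus\{s\}$, every leaf of the continuation of $I_c$ has the form*

$$H(t)+v(t)-\frac{\lambda_s(t)}{2\pi i}\log(t-s),$$

*where $H$ is holomorphic in $B$ and $v$ is a linear combination of branches of $g$. The coefficients of $v$ are rational, and are integers if $s\notin\gamma$. All leaves have finite ramification at $s$ if $\lambda_s\equiv0$, and all have infinite ramification otherwise.*

PROOF. By (4.1), near a point $d\in(B\cap U)\setminus\gamma$ the leaf equals $I_d-g(S)$. Apply (5.1) to the arcs starting at $s$. The other arcs contribute functions holomorphic in $B$, and this gives the stated form. Now choose $m\ge1$ with $\sigma^mv=v$. For each integer $l$, the operator $\sigma^{ml}$ changes the leaf by $-ml\lambda_s$, which proves the last assertion. ∎

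**Remark.** Only Theorem 4.3 uses the absence of poles on $\gamma$ for branches other than those being integrated. Without this assumption it remains true with "regular" replaced by "bounded".

Indeed, if the monodromy is trivial and all $F_j$ are bounded, then $R$ has no finite poles by Lemma 3.2 and is bounded at infinity. So it is constant. Conversely, if $I_c$ is constant, then $F_j=I-\mathrm{const}$ is bounded away from $Z\cap\gamma$ by Lemma 3.1. At a point of $Z\cap\gamma$ it grows at most logarithmically, by (5.1). Its Puiseux series in each sector between the arcs therefore has no negative powers, so it is bounded there too.

**Example 2.** The change of wording in this remark is necessary. Let $\gamma$ consist of the counterclockwise circles $|z|=3$, carrying $g=1/z$, and $|z-1|=1$, carrying $g=1$. For $c\in D_0$ the combinatorial monodromy is trivial. The sums of branches in the two bounded components are $1/t$ and $1+1/t$. They are regular there because $0\in\gamma$, yet $I=-1/t$ in $D_0$.
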